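\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\tC}{\tilde{C}}
\newcommand{\tJ}{\tilde{J}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dv}{div}
\addtocounter{section}{-1}
\begin{document}
\title{A short proof of Kanev's theorem on extended Prym data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Torelli's theorem does not carry over from Jacobians to Prym varieties. Let $\sigma$ be a fixed point free involution of a smooth projective curve $\tC$, and let $g\geq 2$ be the genus of $C=\tC/\sigma$. Different pairs $(\tC,\sigma)$ may have the same principally polarized Prym variety $(P,\Xi)$. Kanev \cite{kan} added to $(P,\Xi)$ two orbits $O_1,O_2\subset|2\Xi|$ of the group $P_2$ of $2$-torsion points, and proved that these extended data always determine $(\tC,\sigma)$. Theorems of Torelli type for other data, under restrictions on the curve, are proved in \cite{sv}, \cite{nar}, \cite{ln}.

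The only proof of Kanev's theorem known to us is the original one. Following Andreotti \cite{and}, it computes the branch locus of the Gauss map and dualizes it. This settles the case in which the semicanonical map of $C$ is birational. The other pairs have to be classified, and they need three further arguments. The hyperelliptic case uses the classical Torelli theorem. The bi-elliptic case uses a study of the singularities and the normalization of the divisors in $O_i$. The case $g=3$ uses the tetragonal construction.

The proof given here needs none of these steps. In place of the branch locus it uses one sufficiently general fibre. An anti-invariant differential $\omega$ on $\tC$ has divisor $\sum(x_k+\sigma x_k)$. Picking one point out of each pair in all possible ways, we get a finite set $Q(\omega)$ of divisor classes. A dimension count shows that the extended data determine $Q(\omega)$. A suitable homomorphism of abstract groups $P\to\mathbb{R}$ turns $Q(\omega)$ into a set of real numbers
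$$\pm w(x_1)\pm\dots\pm w(x_{2g-2}).$$
The gap between the two largest of these numbers is $2|w(x_k)|$ for some $k$. It locates a point of the Abel--Prym curve up to a countable ambiguity, and this is enough to determine that curve up to translation. The argument is the same for every pair with $g\geq3$. The theorem follows at once unless $\tC$ is hyperelliptic. In that case the Abel--Prym map has degree two, and its four branch points are read off from the elements of $Q(\omega)$ at which the maximum is attained.

Several ingredients come from earlier work. The description of $O_1,O_2$ in Lemma~\ref{orbits} is Kanev's, and Section~\ref{hyp} ends, as his hyperelliptic argument does, by placing four points on a curve of genus $g-1$. We prove what we need of both. Proposition~\ref{mult} is the symmetric counterpart of Mumford's Pfaffian computation \cite{mum}; see also Laszlo's singularity theorem for vector bundles \cite{las}. The idea of treating a very general Gauss fibre of a union of conormal varieties as a set of weights, and of deducing Torelli theorems from it, is due to Kr\"amer \cite{kr1}, \cite{kr2}. We do not use his Tannakian theory. Reading off a summand from the two largest subset sums is a folklore device; the general problem is studied in \cite{cg}.

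\begin{center}{\bf Contents}\end{center}
0. Notation and preliminaries. 1. Extended Prym data. 2. The Gauss fibre and the Abel--Prym curve. 3. The hyperelliptic case.

\section{Notation and preliminaries}\label{prel}
We work over $\mathbb{C}$. The curve $\tC$ is smooth, connected and projective of genus $2g-1\geq3$, the involution $\sigma$ has no fixed points, and $\pi:\tC\to C$ is the quotient map. The Jacobians are $\tJ$ and $J$, the norm map is $\Nm$, and $\{0,\eta\}$ is the kernel of $\pi^*:J\to\tJ$. Divisor classes are written additively and identified with line bundles, and $\equiv$ denotes linear equivalence. The $2$-torsion subgroup of an abelian variety $A$ is $A_2$. All tangent spaces of a coset of $A$ are identified with $T_0A$. We write $W\subset\Pic^{2g-2}(\tC)$ for the divisor of effective classes.

We use the following classical facts.

\medskip
(A) {\it The Prym variety} \cite{mum}. The kernel of $\Nm:\tJ\to J$ has two components, the Prym variety $P$ of dimension $g-1$ and a coset $P_-$. One has $x-\sigma x\in P_-$ for all $x\in\tC$. The abelian subvarieties $P$ and $B=\pi^*J$ are orthogonal for the Riemann form, and $\tJ=B+P$. The invariant differentials in $H^0(K_{\tC})=T_0^*\tJ$ vanish on $T_0P$, and the space $\Omega$ of anti-invariant ones restricts isomorphically to $T_0^*P$. The divisors of the nonzero elements of $\Omega$ are the divisors $\pi^*D$ with $D\in|K_C+\eta|$.

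\medskip
(B) {\it Parity} \cite{mum1}, \cite{mum}. The number $h^0$ is even on one of the two components of $\Nm^{-1}(K_C)$ and odd on the other. The symmetric theta divisors of $\tJ$ are the divisors $W-\kappa$ with $2\kappa=K_{\tC}$. For such $\kappa$ and for $\alpha,\beta\in\tJ_2$, the Weil pairing is given by
$$e_2(\alpha,\beta)=h^0(\kappa)+h^0(\kappa+\alpha)+h^0(\kappa+\beta)+h^0(\kappa+\alpha+\beta)\pmod 2.$$

(C) {\it The Riemann--Kempf theorem} \cite{kempf}, \cite[IV.4, VI.2]{acgh}. Let $L\in W$ and $r=h^0(L)$. Take bases $s_1,\dots,s_r$ of $H^0(L)$ and $t_1,\dots,t_r$ of $H^0(K_{\tC}-L)$, and regard the products $s_it_j$ as linear forms on $T_0\tJ$. Then $\mult_LW=r$, and $\det(s_it_j)$ is the leading term of a local equation of $W$ at $L$. The forms $s_it_j$ vanish on $T_LV$ for every smooth locally closed subvariety $V\ni L$ along which $h^0=r$.

\medskip
Since $P$ is divisible, there is a point $\mu\in P_-$ with $2\mu=0$. We fix one and define the Abel--Prym map and the Abel--Prym curve by
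$$\psi:\tC\longrightarrow P,\qquad \psi(x)=x-\sigma x-\mu,\qquad X=\psi(\tC).$$
Then $\psi(\sigma x)=-\psi(x)$. An element $\omega\in\Omega$, viewed as a $1$-form on $P$, pulls back under $\psi$ to $2\omega$.

\begin{lem}\label{ap}
If $\tC$ is not hyperelliptic, then $\psi$ is injective. If $\tC$ has a hyperelliptic involution $\iota$, then the nonempty fibres of $\psi$ are the orbits of the involution $\tau=\sigma\iota$.
\end{lem}
{\bf Proof.} Let $x_1\neq x_2$. The equality $\psi(x_1)=\psi(x_2)$ means that $x_1+\sigma x_2\equiv x_2+\sigma x_1$. These two divisors are distinct. So they are equivalent if and only if $\tC$ is hyperelliptic and both belong to the $g^1_2$. Since $\iota$ commutes with $\sigma$, this says that $x_2=\tau x_1$. q.e.d.

\section{Extended Prym data}\label{data}
Put $N=\Nm^{-1}(K_C+\eta)\subset\Pic^{2g-2}(\tC)$. By (A) it consists of two cosets $N_1,N_2$ of $P$, which are interchanged by adding $\sigma x-x$. Every $L\in N$ satisfies $L+\sigma L=K_{\tC}$.

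\begin{prop}\label{mult}
Neither $N_1$ nor $N_2$ is contained in $W$. The divisor $Z=W|_N$ satisfies $\mult_LZ=h^0(L)$ for all $L\in N$.
\end{prop}
{\bf Proof.} Let $L\in N\cap W$ and fix an isomorphism $L\otimes\sigma^*L\simeq K_{\tC}$. If a nonzero $s\in H^0(L)$ has divisor $E$, then $s\cdot\sigma^*s$ has divisor $\pi^*\Nm E$, so it is a nonzero element of $\Omega$. Any two isomorphisms $L\otimes\sigma^*L\simeq K_{\tC}$ are proportional. Hence $\sigma^*(s\cdot\sigma^*t)=c\,t\cdot\sigma^*s$ with a constant $c$ independent of $s,t\in H^0(L)$, and taking $s=t$ gives $c=-1$. Thus $s\cdot\sigma^*t-t\cdot\sigma^*s$ is invariant, and for each $\xi\in T_0P$ the bilinear form
$$b_\xi(s,t)=\langle s\cdot\sigma^*t,\xi\rangle$$
on $H^0(L)$ is symmetric.

The quadrics $b_\xi(s,s)=0$ form a linear system on $|L|$. It has no base points, because $s\cdot\sigma^*s$ is nonzero in $\Omega=T_0^*P$. By Bertini's theorem a general $b_\xi$ is nondegenerate. So $\det(s_i\cdot\sigma^*s_j)$ does not vanish identically on $T_0P$, and both assertions follow from (C). q.e.d.

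\medskip
We write $Z_i=W|_{N_i}$. For a symmetric theta divisor $\Theta\subset\tJ$ and $\rho\in\tJ_2$ let $q_\Theta(\rho)=\mult_\rho\Theta \pmod 2$.

\begin{lem}\label{orbits}
The symmetric theta divisors $\Theta$ with $q_\Theta|_{P_2}=0$ and $\Theta\not\supset P_-$ form two $P_2$-orbits. These are represented by $W-\kappa_1$ and $W-\kappa_2$ for certain theta characteristics $\kappa_i\in N_i$.
\end{lem}
{\bf Proof.} Fix a theta characteristic $\Delta$ of $C$. Write $\Theta=W-\kappa$, where $\kappa=\pi^*\Delta+\alpha$ and $\alpha\in\tJ_2$. Then $q_\Theta(\rho)=h^0(\kappa+\rho)\pmod2$. By (B) the parity of $h^0$ is constant on $\pi^*\Delta+P$, and therefore
$$q_\Theta(\rho)=q_\Theta(0)+e_2(\alpha,\rho)\qquad(\rho\in P_2).$$
So $q_\Theta$ is constant on $P_2$ exactly when $\alpha\in P_2^\perp$. The group $P_2^\perp$ contains $B_2$ and has order $2^{2g}$, so it equals $B_2$.

From $\Nm\circ\pi^*=2$ we get $B_2=B\cap\Nm^{-1}\{0,\eta\}$. Since $\tJ=B+P$, this group meets all four cosets of $P$ in $\Nm^{-1}\{0,\eta\}$. Hence $B_2\cap P$ has order $2^{2g-2}$ and equals $P_2$. The $\kappa$ for which $q_\Theta|_{P_2}$ is constant thus form four $P_2$-orbits, one in each component of $\Nm^{-1}(K_C)\cup N$.

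If $\kappa$ lies in the odd component of $\Nm^{-1}(K_C)$, then $q_\Theta(0)=1$. If it lies in the even one, then $\kappa+P_-$ is the odd one, so $\Theta\supset P_-$. Finally let $\kappa\in N$. Then $\Theta\not\supset P_-$ by Proposition~\ref{mult}. Moreover $\kappa=\pi^*M$ with $M+\eta=K_C-M$, so $h^0(\kappa)=h^0(M)+h^0(M+\eta)=2h^0(M)$ and $q_\Theta(0)=0$. q.e.d.

\medskip
{\sc Extended Prym data} \cite{kan}. {\it These consist of $(P,\Xi)$ and the unordered pair of $P_2$-orbits $O_1,O_2$ obtained by restricting to $P$ the theta divisors of Lemma~\ref{orbits}. Thus $O_i$ is the orbit of $Z_i-\kappa_i$.}

\medskip
The divisors in $O_i$ belong to $|2\Xi|$, but we shall not need this.

\begin{theo}[Kanev]\label{main}
Let $(\tC,\sigma)$ and $(\tC',\sigma')$ be curves of genus $\geq3$ with fixed point free involutions. Suppose that an isomorphism $(P,\Xi)\simeq(P',\Xi')$ carries $\{O_1,O_2\}$ to $\{O_1',O_2'\}$. Then $(\tC,\sigma)\simeq(\tC',\sigma')$.
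\end{theo}

\section{The Gauss fibre and the Abel--Prym curve}\label{gauss}
For a nonzero $\omega\in\Omega$ let $Q(\omega)\subset Z$ be the set of classes of the effective divisors $E$ with $E+\sigma E=\dv\omega$. If $\dv\omega=\sum_{k=1}^{2g-2}(x_k+\sigma x_k)$, these divisors are obtained by choosing $x_k$ or $\sigma x_k$ for each $k$. The next lemma says that a general $Q(\omega)$ is the fibre of the Gauss map of $Z$, completed by points coming from certain singular strata.

\begin{lem}\label{fibre}
Partition the support of $Z$ into finitely many smooth, irreducible, locally closed subvarieties $V$, along each of which $Z$ has constant multiplicity $r(V)$. Then for general $\omega\in\Omega$
$$Q(\omega)=\bigcup_{V:\ \codim_NV=r(V)}\{L\in V\mid \omega\text{ vanishes on }T_LV\}.$$
\end{lem}
{\bf Proof.} Let $L\in V$ and $r=r(V)$. By Proposition~\ref{mult}, $h^0=r$ along $V$. The set $\Lambda_L=\{[\omega]\in\mathbb{P}\Omega\mid L\in Q(\omega)\}$ is the image of the morphism
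$$|L|\longrightarrow\mathbb{P}\Omega=\mathbb{P}^{g-2},\qquad [s]\longmapsto[s\cdot\sigma^*s].$$
This morphism has finite fibres, so $\Lambda_L$ is closed of dimension $r-1$. By (C), $\Lambda_L$ lies in the linear space $\mathbb{P}(T_LV^\perp)$, whose dimension is $\codim_NV-1$. Hence $\codim_NV\geq r$, and in case of equality $\Lambda_L=\mathbb{P}(T_LV^\perp)$.

If $\codim_NV>r$, the effective divisors with class in $V$ form a family of dimension $\dim V+r-1<g-2$. So a general $Q(\omega)$ does not meet $V$. q.e.d.

\medskip
From now on we assume the hypothesis of Theorem~\ref{main}, and primes refer to the second pair. We identify $P'$ with $P$. Then $g'=g$, and each $\omega\in T_0^*P$ is a differential on both curves. After renumbering the $N_i'$ and moving the $\kappa_i'$ in their orbits, we have $Z_i-\kappa_i=Z_i'-\kappa_i'$ for $i=1,2$. Define
$$h:N\longrightarrow N',\qquad h(L)=\kappa_i'+(L-\kappa_i)\quad\text{for }L\in N_i.$$
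This map is a translation on each component and takes the divisor $Z$ to $Z'$. Applying Lemma~\ref{fibre} to a partition of $Z$ and to its image, we obtain
\begin{equation}\label{same}
h(Q(\omega))=Q'(\omega)\qquad\text{for general }\omega.
\end{equation}

Call a point of $\tC$ or $\tC'$ a {\it base point} if all $\omega\in T_0^*P$ vanish there. The images of the base points under $\psi$ and $\psi'$ generate a finitely generated subgroup of $P$. Let $\Gamma$ be the group of all points of $P$ which have a positive multiple in this subgroup. Then $\Gamma$ is countable, and $P/\Gamma$ is a $\mathbb{Q}$-vector space with the cardinality of the continuum. So there is a homomorphism of abstract groups
$$\ell:P\longrightarrow\mathbb{R}\qquad\text{with kernel }\Gamma.$$
Define the {\it weight} of $x\in\tC$ and the {\it height} of $L\in N$ by
$$w(x)=\ell(\psi(x)),\qquad H(L)=\ell(L-\sigma L),$$
and define $w',H'$ with the same $\ell$. For $L\in N_i$ we have $L-\sigma L=2(L-\kappa_i)\in P$. Hence $H$ is well defined and
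\begin{equation}\label{height}
H'\circ h=H.
\end{equation}
The function $w$ vanishes at the base points, satisfies $w(\sigma x)=-w(x)$, and has countable fibres by Lemma~\ref{ap}. Since $(2g-2)\mu=0$, the height of an effective divisor with class in $N$ is the sum of the weights of its points. Therefore
\begin{equation}\label{sums}
H(Q(\omega))=\{\pm w(x_1)\pm\dots\pm w(x_{2g-2})\}.
\end{equation}

\begin{prop}\label{curve}
The curve $X'$ is a translate of $X$.
\end{prop}
{\bf Proof.} If $g=2$, then $X=P=X'$. Let $g\geq3$ and suppose that the assertion is false. Then $X\cap(X'+\gamma)$ is finite for every $\gamma\in\Gamma$, so the set
$$\Sigma=\{x\in\tC\mid w(x)=0\ \text{ or }\ w(x)\in w'(\tC')\}$$
is countable. Choose $\omega$ satisfying (\ref{same}) such that its only zeros in $\Sigma$ are base points, and such that it has a zero on $\tC$ which is not a base point. This is possible: the first condition excludes countably many hyperplanes of $\mathbb{P}^{g-2}$, and the second excludes finitely many points.

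Some zero of $\omega$ has nonzero weight. So the set (\ref{sums}) has at least two elements, and the difference between its two largest elements is
$$2\min\{w(x)\mid \omega(x)=0,\ w(x)>0\}.$$
By (\ref{same}) and (\ref{height}) the same set equals $H'(Q'(\omega))$. Computing the difference on $\tC'$, we find a zero $x\in\tC$ of $\omega$ and a point $x'\in\tC'$ with $w(x)=w'(x')>0$. Then $x$ lies in $\Sigma$ and is not a base point, contrary to the choice of $\omega$. q.e.d.

\medskip
By Lemma~\ref{ap} and Hurwitz's formula, $X$ has geometric genus $2g-1$ if and only if $\tC$ is not hyperelliptic. So either both of $\tC,\tC'$ are hyperelliptic or neither is.

\medskip
{\bf Proof of Theorem~\ref{main} when $\tC$ is not hyperelliptic.}
Write $X'=X+\gamma$. The maps $\psi,\psi'$ are the normalizations of $X,X'$, so there is an isomorphism $\varphi:\tC\to\tC'$ with $\psi'\circ\varphi=\psi+\gamma$. Pulling back the $1$-forms of $P$, we see that $\sigma$ and $\varphi^{-1}\sigma'\varphi$ have the same $(-1)$-eigenspace in $H^0(K_{\tC})$. Both involutions preserve the Hermitian form $i\int\alpha\wedge\bar\beta$, so they have the same $(+1)$-eigenspace as well. The canonical map of $\tC$ is an embedding, hence $\sigma=\varphi^{-1}\sigma'\varphi$. q.e.d.

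\section{The hyperelliptic case}\label{hyp}
Now let $\tC$ and $\tC'$ be hyperelliptic, with $g\geq2$. The involution $\sigma$ induces a nontrivial involution of $\tC/\iota=\mathbb{P}^1$, which we write as $z\mapsto-z$. Having no fixed points, $\sigma$ interchanges two distinct points over each of $z=0$ and $z=\infty$. Thus
\begin{equation}\label{normal}
\tC:\ y^2=f(z^2),\qquad\sigma(z,y)=(-z,-y),\qquad\tau(z,y)=(-z,y),
\end{equation}
where $f$ is a polynomial of degree $2g$ with distinct nonzero roots. The space $\Omega$ has the basis $z^jdz/y$, $j=1,3,\dots,2g-3$. So the base points are the four points $p_0,\sigma p_0,p_\infty,\sigma p_\infty$ over $z=0,\infty$, and a general $\omega$ has simple zeros at them. Put
$$u=\psi(p_0),\qquad v=\psi(p_\infty),$$
and use the same notation, with primes, for $\tC'$.

\begin{lem}\label{four}
The coordinate $z'$ and the points $p_0',p_\infty',\mu'$ can be chosen so that $u'=u$ and $v'=v$.
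\end{lem}
{\bf Proof.} Choose $\omega$ satisfying (\ref{same}) such that, on both curves, the base points are simple zeros and all other zeros have nonzero weight. This is possible because $w$ and $w'$ have countable fibres. Let $F$ be the part of $\dv\omega$ on $\tC$ formed by the points of positive weight. The elements of $Q(\omega)$ of greatest height are
$$F+p_0+p_\infty,\qquad F+\sigma p_0+\sigma p_\infty$$
in one component of $N$, and
$$F+p_0+\sigma p_\infty,\qquad F+\sigma p_0+p_\infty$$
in the other. The first two differ by $u+v$ and the last two by $u-v$. The same description holds on $\tC'$.

The map $h$ preserves heights, components, and differences within a component. Hence $u'+v',\,u'-v'$ agree with $u+v,\,u-v$ up to order and signs. Replacing $p_\infty'$ by $\sigma'p_\infty'$ interchanges $u'+v'$ and $u'-v'$. Replacing $z'$ by $1/z'$ interchanges $u'$ and $v'$, and so changes the sign of $u'-v'$ alone. These two operations generate all changes of order and signs, so we may assume
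$$u'+v'=u+v,\qquad u'-v'=u-v.$$
Then $\rho=u'-u=v'-v$ lies in $P_2$, and it remains to replace $\mu'$ by $\mu'+\rho$. q.e.d.

\begin{lem}\label{equal}
With these choices $X'=X$.
\end{lem}
{\bf Proof.} For $g=2$ both curves equal $P$. Let $g\geq3$ and write $X'=X+\gamma$, by Proposition~\ref{curve}. Since $\pm u\in X'$ and $X=-X$, there are $x_1,x_2\in\tC$ with $\psi(x_1)=u+\gamma$ and $\psi(x_2)=u-\gamma$. We have $\psi(x)=x+\tau x-g^1_2-\mu$ for all $x$, and $\tau p_0=p_0$. So the equality $\psi(x_1)+\psi(x_2)=2\psi(p_0)$ reads
$$x_1+\tau x_1+x_2+\tau x_2\equiv4p_0.$$
The point $p_0$ is not a Weierstrass point and $\tC$ has genus at least $5$, so $h^0(4p_0)=1$. Hence $x_1=p_0$ and $\gamma=0$. q.e.d.

\medskip
{\bf Proof of Theorem~\ref{main} when $\tC$ is hyperelliptic.}
By Lemma~\ref{ap} the curve $Y=\tC/\tau$ is the normalization of $X$ and maps to it bijectively. We name the points of $Y$ by their images in $X$. By (\ref{normal}), $z^2$ is a function of degree two on $Y$. Its zeros are $\pm u$, its poles are $\pm v$, and its branch values are the roots of $f$.

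By Lemmas~\ref{four} and \ref{equal}, $(z')^2$ is a function on the same curve $Y$ with the same divisor. After rescaling $z'$ the two functions coincide, so $f$ and $f'$ have the same roots. After rescaling $y'$ we have $f=f'$, and (\ref{normal}) gives $(\tC,\sigma)\simeq(\tC',\sigma')$. q.e.d.

\medskip
{\bf Remark.} The proof shows that it suffices to know the abelian variety $P$ and one divisor from each $O_i$, each up to an arbitrary translation. In that situation $h$ is still a translation on each $N_i$, so $(h(L)-\sigma'h(L))-(L-\sigma L)$ is a constant $c_i\in P$ on $N_i$. If $c_1,c_2$ are added to the generators used to define $\Gamma$, then (\ref{height}) holds and the rest of the argument is unchanged.

\end{document}
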